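\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[headings]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\gb}{\beta}
\newcommand{\gL}{\Lambda}
\newcommand{\gO}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof for the height of the pinned SOS surface]
{A short proof for the typical height of the (2+1)-D Solid-on-Solid surface
with subcritical pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
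Consider the solid-on-solid surface on an $N\times N$ box, kept above a wall
and rewarded by $h$ for each contact with it. Feldheim and Yang proved that for
$\gb\ge1$ and $0<h<h_w=-\log(1-e^{-4\gb})$, most sites have height
$(4\gb)^{-1}\log N+O(1)$. We give a short proof of their theorem, with stronger
bounds on both tails, which does not use the known result for $h=0$. The lower
tail follows from one weighted counting argument. The upper tail follows from
one Peierls estimate for the surface without a wall. The same counting argument
also gives their bound on non-isolated zeros at $h=h_w$ in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The solid-on-solid (SOS) model \cite{BCF,Temperley} describes the surface of a
crystal by an integer height function. Let $\gL=\{1,\dots,N\}^2$. We extend each
$\phi\in\bbZ^\gL$ by zero outside $\gL$ and set
\[
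\cH(\phi):=\sum_{\{x,y\}:\,x\sim y}|\phi(x)-\phi(y)|,
\]
where the sum runs over the edges of $\bbZ^2$. For a finite $A\subset\bbZ^2$,
let $\partial A$ be the set of edges with exactly one endpoint in $A$. The
functional $\cH$ is a norm, and $\cH(\ind_A)=|\partial A|$ for $A\subseteq\gL$.
In particular $\cH(\ind_\gL)=4N$ and $\cH(\ind_{\{x\}})=4$. Preimages such as
$\phi^{-1}(0)$ are always taken inside $\gL$.

The surface without a wall, at inverse temperature $\gb$, has the law
\[
\bP(\psi)\propto e^{-\gb\cH(\psi)},\qquad \psi\in\bbZ^\gL .
\]
Throughout the paper $\gb\ge1$ and $q:=e^{-4\gb}$.

\subsection{The surface above an attractive wall}
For $h\ge0$, the surface with a wall and pinning reward $h$ has the law
$\bbP=\bbP_N^{\gb,h}$ given by
\[
\bbP(\phi)\propto e^{-\gb\cH(\phi)+h|\phi^{-1}(0)|},
\qquad \phi\in\gO:=\{0,1,2,\dots\}^\gL .
\]
We write $\bE$ and $\bbE$ for the expectations under $\bP$ and $\bbP$, and put
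\[
H:=\Big\lfloor\frac1{4\gb}\log N\Big\rfloor,\qquad h_w:=-\log(1-q).
\]

For $h=0$ and large $\gb$, Bricmont, El Mellouki and Fr\"ohlich \cite{BEF} found
that the wall repels the surface to a height of order $\gb^{-1}\log N$. Caputo,
Lubetzky, Martinelli, Sly and Toninelli \cite[Theorem 3.1]{CLMST} identified
this height as $H+O(1)$. Chalker \cite{Chalker} showed that a localization
transition occurs at a positive value of $h$, and Lacoin \cite{Lacoin} proved
that at low temperature this value is $h_w$. Here $h_w$ always means the
explicit number above. For $h<h_w$, Feldheim and Yang obtained the following.

\begin{theorema}[{\cite[Theorem 1.1]{FY}}]\label{th:FY}
Let $\gb\ge1$, $h\in(0,h_w)$ and $N\ge1$.
\begin{enumerate}[(i)]
\item For some universal $C,K>0$ and every integer $m\ge K$,
\[
\bbP\big(|\phi^{-1}([H+m,\infty))|>e^{-2\gb m}N^2\big)
\le e^{-Ce^{-2\gb m}N(1\wedge e^{-2\gb m}N\log^{-8}N)}.
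\]
\item Given $\delta>0$, put $\kappa:=(4\gb+\delta)/\log(e^{-h}+e^{-4\gb})$.
Then for every $m\in\mathbb N$,
\[
\bbP\big(|\phi^{-1}([0,H-m])|>2e^{-2\gb m}N^2\big)
\le 3e^{-\min(\frac12e^{2\gb m}-4\gb(1+\kappa),\,\delta)N}.
\]
\end{enumerate}
\end{theorema}

\subsection{Subcritical pinning}
Our purpose is to give a simpler proof of Theorem \ref{th:FY}. The argument
yields it in the following stronger form.

\begin{theorem}\label{th:main}
Let $\gb\ge1$ and $N\ge1$.
\begin{enumerate}[(i)]
\item There is a universal $K$ such that for every $h\ge0$ and every integer
$m\ge K$,
\[
\bbP\big(|\phi^{-1}([H+m,\infty))|>e^{-2\gb m}N^2\big)
\le \exp\big(-\tfrac1{50}e^{-\gb m}N\big).
\]
\item Let $h\in[0,h_w)$, so that $\eps:=e^{-h}+q-1\in(0,q]$. For every integer
$m\ge0$,
\[
\bbP\big(|\phi^{-1}([0,H-m])|>2e^{-2\gb m}N^2\big)
\le \exp\big(-(\eps e^{2\gb m}-4\gb)N\big).
\]
\end{enumerate}
\end{theorem}

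Part (i) gives Theorem \ref{th:FY}-(i) with $C=1/50$. The right side of Theorem
\ref{th:FY}-(ii) exceeds $1$ when $e^{2\gb m}\le\kappa$. When
$e^{2\gb m}>\kappa$, we have
$\eps e^{2\gb m}>\kappa\log(1+\eps)=4\gb+\delta$, so part (ii) bounds the
probability by $e^{-\delta N}$. Thus Theorem \ref{th:main} implies all of
Theorem \ref{th:FY}.

\subsection{Critical pinning}
Let $Z_{2+}(\phi)$ be the set of sites of $\phi^{-1}(0)$ that have a neighbor in
$\phi^{-1}(0)$. As a by-product we recover the second theorem of Feldheim and
Yang \cite[Theorem 1.2]{FY}, with $C/4$ in place of their $C/20$. This is not
needed for Theorem \ref{th:main}.

\begin{theorem}\label{th:crit}
If $\gb\ge1$, $h=h_w$, $N\ge1$ and $C>0$, then
\[
\bbP\big(|Z_{2+}(\phi)|\ge CN\big)\le e^{-N(\frac C4e^{-6\gb}-4\gb)}.
\]
\end{theorem}

Such a bound is an ingredient in the work of Chen, Gheissari and Lubetzky
\cite{CGL}, who showed that for large $\gb$ the height at $h=h_w$ is
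$(6\gb)^{-1}\log N+O(1)$.

\subsection{Ideas of the proof and earlier arguments}
\emph{Upward fluctuations.} In \cite{FY}, part (i) is reduced by monotonicity to
\cite[Theorem 3.1]{CLMST}, where the work is done by analyzing level lines in
the presence of the wall. We use level lines only without the wall, and only
around one site. We raise the boundary condition and remove the wall by the FKG
inequality, a standard step (see \cite{CLMST,CMT}). What remains is a large
deviation bound for the number $X$ of high sites. The one-site Peierls bound of
\cite[Section 3]{CLMST}, which we reprove, turns out to survive a tilt by
$e^{\lambda\sqrt X}$. The large deviation bound then follows from Jensen's
inequality, with no distinction between long and short level lines. As in
\cite{CLMST}, we count contours by self-avoiding walks in order to reach $\gb=1$.

\emph{Downward fluctuations.} Lifting the surface by one unit and sending some
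sites down to the wall is a classical move \cite{Chalker,BEF,CLMST}. To keep it
injective, the proof in \cite{FY} treats one level at a time. A first map bounds
the number of zeros, a second map treats a given positive level when there are
few zeros, and a union bound combines the levels. We give up injectivity and
put weights on the heights that the map forgets. One map then treats all levels
at once, including zero.

\emph{At criticality.} The proof in \cite{FY}, also followed in \cite{CGL},
enlarges the state space, tiles the zero set by small patterns and checks each
pattern. We replace these steps by Harris's inequality.

To our knowledge the tilt, the weights and this use of Harris's inequality are
new for this problem.

\subsection{Outline and tools}\label{sec:tools}
Sections \ref{sec:up} and \ref{sec:down} prove the two parts of Theorem
\ref{th:main} and are independent of each other. Section \ref{sec:crit} proves
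Theorem \ref{th:crit}. We quote only the following two general facts, and
Section \ref{sec:down} uses neither.

\begin{enumerate}[(a)]
\item \emph{The FKG inequality} \cite{FKG}. If a probability measure $\mu$ on a
finite distributive lattice satisfies
$\mu(\phi\vee\psi)\mu(\phi\wedge\psi)\ge\mu(\phi)\mu(\psi)$, then any two
increasing functions have nonnegative covariance. For product measures this is
Harris's inequality. Since
$\cH(\phi\vee\psi)+\cH(\phi\wedge\psi)\le\cH(\phi)+\cH(\psi)$, truncating the
heights and passing to the limit gives the conclusion for bounded increasing
functions under $\bP$ and under $\bP(\,\cdot\mid\psi\ge-L)$, $L\ge0$.
\item \emph{The connective constant} \cite{PT}. The number $c_k$ of $k$-step
self-avoiding walks from the origin in $\bbZ^2$ satisfies
$\lim_k c_k^{1/k}<2.68$. Note that $2.68<e^{0.99}$.
\end{enumerate}

\section{Theorem \ref{th:main}-(i): sites above the typical height}
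\label{sec:up}

\subsection{A Peierls bound under a tilted measure}
Put $\lambda:=1/25$. For an integer $n\ge1$ and $s\in[0,\lambda]$, define on
$\bbZ^\gL$
\[
X_n(\psi):=|\psi^{-1}([n,\infty))|,\qquad
\bQ_{n,s}(\psi):=\frac{e^{s\sqrt{X_n(\psi)}}\,\bP(\psi)}{\bE[e^{s\sqrt{X_n}}]}.
\]

\begin{lemma}\label{lem:peierls}
There is a universal $M$ such that $\bQ_{n,s}(\psi(x)\ge n)\le Mq^n$ for all
$n\ge1$, $s\in[0,\lambda]$ and $x\in\gL$.
\end{lemma}

\begin{proof}
Call $D\subset\bbZ^2$ a \emph{droplet} if it is finite, contains $x$, and both
$D$ and its complement are connected. A droplet that meets $a$ rows and $b$
columns satisfies
\begin{equation}\label{eq:iso}
|\partial D|\ge2(a+b)\ge4\sqrt{ab}\ge4\sqrt{|D|}.
\end{equation}
Hence $r(D):=|\partial D|-4$ vanishes for $D=\{x\}$ and is positive otherwise.
The edges dual to $\partial D$ form a self-avoiding polygon, which crosses the
horizontal half-line to the right of $x$ within distance $|\partial D|$. So at
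most $kc_{k-1}$ droplets have $|\partial D|=k$, and fact (b) gives
\begin{equation}\label{eq:count}
\sum_{D}e^{-0.99\,r(D)}<\infty .
\end{equation}

Suppose that $\psi(x)\ge n$. For $1\le i\le n$, let $D_i$ be the connected
component of $x$ in $\{\psi\ge i\}$, together with the finite components of its
complement. These sets are droplets, and
$\gL\supseteq D_1\supseteq\dots\supseteq D_n$. Let
\[
\psi':=\psi-\sum_{i=1}^n\ind_{D_i}.
\]
If $y\in D_i$ is adjacent to $z\notin D_i$, then $\psi(y)\ge i>\psi(z)$. Thus an
edge $\{y,z\}$ lies in $\partial D_i$ for at most $|\psi(y)-\psi(z)|$ indices
$i$, each time with its higher endpoint in $D_i$. It follows that
\[
\cH(\psi)=\cH(\psi')+\sum_{i=1}^n|\partial D_i|
=\cH(\psi')+4n+\sum_{i=1}^nr(D_i).
\]
Moreover $\psi=\psi'$ outside $D_1$, so \eqref{eq:iso} gives
\[
\sqrt{X_n(\psi)}\le\sqrt{X_n(\psi')}+\sqrt{|D_1|}
\le\sqrt{X_n(\psi')}+1+\tfrac14r(D_1).
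\]
Since $\gb-s/4\ge0.99$, the last two displays yield
\[
\bQ_{n,s}(\psi)\le e^{\lambda}q^n\,\bQ_{n,s}(\psi')
\prod_{i=1}^ne^{-0.99\,r(D_i)}.
\]
We sum this over $\psi$. For a fixed sequence $(D_i)$ the map $\psi\mapsto\psi'$
is injective, so the terms $\bQ_{n,s}(\psi')$ add up to at most $1$. A nested
sequence of length $n$ is determined by the number of times each droplet
$D\ne\{x\}$ occurs in it. Therefore
\[
\bQ_{n,s}(\psi(x)\ge n)\le q^n\,e^{\lambda}
\prod_{D\ne\{x\}}\ \sum_{k\ge0}e^{-0.99\,k\,r(D)}=:Mq^n .
\]
The constant $M$ depends on no parameter, and it is finite by \eqref{eq:count}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}-(i)}
Fix $K\ge8$ such that
\begin{equation}\label{eq:K}
\lambda\sqrt M\,e^{-K/3}+2Me^{-(K-8)/3}\le\lambda/2 .
\end{equation}
For $m\ge K$ set
\[
L:=H+\lfloor m/3\rfloor,\qquad n:=m-\lfloor m/3\rfloor,\qquad t:=e^{-\gb m}N .
\]
From $n\ge2m/3$, $\lfloor m/3\rfloor\ge(m-2)/3$, $q^{H+1}\le1/N$ and $\gb\ge1$
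we get
\begin{equation}\label{eq:small}
q^{n/2}N\le e^{-K/3}\,t,\qquad q^{L+1}N^2\le e^{-(K-8)/3}\,t .
\end{equation}

Let $\phi$ have law $\bbP$. The density of $\psi=\phi-L\ind_\gL$ with respect to
$\bP(\,\cdot\mid\psi\ge-L)$ is proportional to
\[
\exp\Big(h|\psi^{-1}(-L)|
+\gb\sum_{x\in\gL,\ y\notin\gL,\ x\sim y}\big(|\psi(x)|-\psi(x)\big)\Big).
\]
This function is bounded and decreasing on $\{\psi\ge-L\}$, while $X_n$ is
increasing. As $L+n=H+m$, the FKG and Markov inequalities give
\begin{equation}\label{eq:compare}
\bbP\big(|\phi^{-1}([H+m,\infty))|>t^2\big)
\le\bP\big(X_n>t^2\mid\psi\ge-L\big)
\le e^{-\lambda t}\,\frac{\bE[e^{\lambda\sqrt{X_n}}]}{\bP(\psi\ge-L)}.
\end{equation}

For the numerator we use Lemma \ref{lem:peierls} with $s=\lambda$. It shows that
the mean of $X_n$ under $\bQ_{n,\lambda}$ is at most $Mq^nN^2$. The function
$z\mapsto e^{-\lambda\sqrt z}$ is convex and decreasing, so by Jensen's
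inequality
\begin{equation}\label{eq:num}
\frac1{\bE[e^{\lambda\sqrt{X_n}}]}
=\sum_\psi\bQ_{n,\lambda}(\psi)\,e^{-\lambda\sqrt{X_n(\psi)}}
\ge\exp\big(-\lambda\sqrt M\,q^{n/2}N\big).
\end{equation}

For the denominator we use Lemma \ref{lem:peierls} with $s=0$ and the symmetry
$\psi\mapsto-\psi$. They give $\bP(\psi(x)<-L)\le Mq^{L+1}$, which is at most
$1/2$ by \eqref{eq:K}, \eqref{eq:small} and $t\le N^2$. Hence, by the FKG
inequality,
\begin{equation}\label{eq:den}
\bP(\psi\ge-L)\ge(1-Mq^{L+1})^{N^2}\ge\exp\big(-2Mq^{L+1}N^2\big).
\end{equation}

By \eqref{eq:K} and \eqref{eq:small}, the bounds \eqref{eq:num} and
\eqref{eq:den} show that the fraction in \eqref{eq:compare} is at most
$e^{\lambda t/2}$. The probability in \eqref{eq:compare} is therefore at most
$e^{-\lambda t/2}=e^{-t/50}$. \qed

\section{Theorem \ref{th:main}-(ii): sites below the typical height}
\label{sec:down}

\subsection{A weighted lifting inequality}

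\begin{lemma}\label{lem:lift}
Let $p_0,p_1,\dots$ be nonnegative numbers with sum at most $1$. Put
\[
g(0):=e^{-h}+p_0q,\qquad g(a):=1+e^hp_aq^{a+1}\quad(a\ge1).
\]
Then $\bbE\big[\prod_{x\in\gL}g(\phi(x))\big]\le e^{4\gb N}$.
\end{lemma}

\begin{proof}
For $\phi\in\gO$ and any $A\subseteq\gL$, lift the surface by one and send the
sites of $A$ to the wall:
\[
U_A\phi:=\phi+\ind_\gL-\sum_{x\in A}(\phi(x)+1)\ind_{\{x\}}\ \in\gO .
\]
The image determines $A$, which is its zero set, and it determines $\phi$ outside
$A$. Only the heights $(\phi(x))_{x\in A}$ are lost, and the sum of
$\prod_{x\in A}p_{\phi(x)}$ over all their values is at most $1$. Grouping the
pairs $(\phi,A)$ by their image, we obtain
\begin{equation}\label{eq:mass}
\sum_{\phi\in\gO}\ \sum_{A\subseteq\gL}\bbP(U_A\phi)\prod_{x\in A}p_{\phi(x)}
\le1 .
\end{equation}
By the triangle inequality,
$\cH(U_A\phi)\le\cH(\phi)+4N+4\sum_{x\in A}(\phi(x)+1)$, so
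\[
\bbP(U_A\phi)\ge e^{-4\gb N}\,\bbP(\phi)\,e^{-h|\phi^{-1}(0)|}
\prod_{x\in A}e^hq^{\phi(x)+1}.
\]
Insert this in \eqref{eq:mass}. The lemma follows, because the sum over $A$
factorizes:
\[
e^{-h|\phi^{-1}(0)|}\sum_{A\subseteq\gL}\ \prod_{x\in A}
e^hp_{\phi(x)}q^{\phi(x)+1}=\prod_{x\in\gL}g(\phi(x)).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}-(ii)}
We may assume that $\ell:=H-m\ge0$, as otherwise the event is empty. The weight
$p_0=1-\eps/q$ would give $g(0)=1$, exactly paying for the pinning reward. This
leaves a mass $\eps/q$, which we share among the levels $0,\dots,\ell$. Namely,
with $u:=\eps(1-q)q^\ell$, take
\[
p_0:=1-\frac\eps q+\frac uq,\qquad
p_a:=\frac u{q^{a+1}}\quad(1\le a\le\ell),\qquad p_a:=0\quad(a>\ell).
\]
These numbers are nonnegative. Their sum is at most $1$, because
$u\sum_{a=0}^\ell q^{-a-1}\le uq^{-\ell-1}/(1-q)=\eps/q$. They give $g\ge1+u$ on
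$\{0,\dots,\ell\}$ and $g=1$ elsewhere. By Lemma \ref{lem:lift},
\[
\bbE\Big[(1+u)^{|\phi^{-1}([0,\ell])|}\Big]\le e^{4\gb N}.
\]
Since $u\le q\le1/3$ and $q^H\ge1/N$,
\[
\log(1+u)\ge\frac u{1+u}\ge\frac{1-q}{1+q}\,\eps q^\ell
\ge\frac{\eps e^{4\gb m}}{2N}.
\]
Markov's inequality now gives
\[
\bbP\big(|\phi^{-1}([0,\ell])|>2e^{-2\gb m}N^2\big)
\le\exp\big(4\gb N-\eps e^{2\gb m}N\big),
\]
as claimed. \qed

\section{Theorem \ref{th:crit}: adjacent zeros at critical pinning}
\label{sec:crit}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Now $e^{-h}=1-q$. We use \eqref{eq:mass} with $p_0=1$, so that only the subsets
$A$ of $Z:=\phi^{-1}(0)$ contribute. Let $b(A)$ be the number of edges with both
endpoints in $A$. For $A\subseteq Z$ we have $U_A\phi=\phi+\ind_\gL-\ind_A$ and
$\cH(\ind_A)=4|A|-2b(A)$. Hence
\[
\sum_{A\subseteq Z}\bbP(U_A\phi)\ge e^{-4\gb N}\,\bbP(\phi)
\sum_{A\subseteq Z}q^{|A|}(1-q)^{|Z\setminus A|}e^{2\gb b(A)}.
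\]
The last sum is the mean of $e^{2\gb b(A)}$ when each site of $Z$ is put in $A$
independently with probability $q$. This variable is a product of $b(Z)$
positive increasing functions of $A$, one for each edge, and each has mean $1+v$
with $v:=q^2(e^{2\gb}-1)$. By Harris's inequality the sum is at least
$(1+v)^{b(Z)}$, and \eqref{eq:mass} yields
\[
\bbE\big[(1+v)^{b(Z)}\big]\le e^{4\gb N}.
\]
Finally $b(Z)\ge|Z_{2+}(\phi)|/2$, and $v=e^{-6\gb}(1-e^{-2\gb})$ satisfies
$\log(1+v)\ge v/(1+v)\ge\frac12e^{-6\gb}$. The theorem follows from Markov's
inequality.
\end{proof}

\end{document}
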